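\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\R}{{\mathbb{R}}}

\title{An elementary proof of the continuity and differentiability of the $L^p$ Hardy constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Barbatis and Lamberti proved that the $L^p$ Hardy constant of a bounded $C^2$ domain is continuous in $p$. They also proved that, wherever it lies below the one-dimensional constant, it is of class $C^1$ and its minimizer varies continuously. We give a short proof of these results. Barriers and pointwise estimates for the $p$-Laplacian are replaced by a comparison of the minimizer with a cut-off of itself and with an average of that cut-off.
\end{abstract}

\parskip=5pt

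\section{Introduction}

Let $\Omega$ be a bounded domain in $\R^n$, let $d(x)={\rm dist}(x,\partial\Omega)$ and let $p\in\,]1,\infty[$. The $L^p$ Hardy constant of $\Omega$ is the number
\begin{equation}\label{def}
H_p=\inf_{u\in C^\infty_c(\Omega)\setminus\{0\}}R_p[u],\qquad
R_p[u]=\frac{\int_\Omega|\nabla u|^pdx}{\int_\Omega|u/d|^pdx}.
\end{equation}
For convex domains it equals $c_p=((p-1)/p)^p$, while for other domains its value is rarely known; see the survey \cite{bar}. If $\Omega$ is of class $C^2$, then $R_p$ has a minimizer in $W^{1,p}_0(\Omega)$ exactly when $p$ belongs to
\[
\A=\{p\in\,]1,\infty[\ :\ H_p<c_p\},
\]
see \cite{MMP,MS}. This was extended to domains of class $C^{1,\gamma}$ in \cite{LP}.

The dependence of $H_p$ on $p$ was studied by Barbatis and Lamberti \cite{BL}, following the work of Lindqvist \cite{lqv} on the first eigenvalue of the $p$-Laplacian. They showed that $p(1+H_p^{1/p})$ is non-decreasing for every domain. For domains of class $C^2$ they showed that $H_p$ is continuous on $]1,\infty[$, that the normalized minimizer $u_p$ depends continuously on $p\in\A$, and that $H_p$ is of class $C^1$ on $\A$, with an explicit derivative. These statements are Theorems~\ref{mono}, \ref{cont}, \ref{conv} and \ref{diff} below. The first already has a short proof, and our purpose is to simplify the proof of the other three.

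The difficulty is that $u_p$ must be inserted in the quotient $R_s$ with $s>p$. This calls for a bound on $\nabla u_p$ in a space smaller than $L^p$, locally uniform in $p$. In \cite[Lemma 1]{BL} it comes from pointwise bounds on $u_p$ and $\nabla u_p$. These require a barrier, a comparison principle, Serrin's local estimates and the gradient estimates of Duzaar and Mingione, and the dependence on $p$ has to be followed through the proofs of the cited estimates. We know of no other proof in the literature.

We obtain the bound from minimality alone (Lemma~\ref{key}). Cutting off $u_p$ near $\partial\Omega$ cannot lower the quotient, so a boundary layer carries little energy. Averaging over small balls cannot lower it either, so the set where $|\nabla u_p|$ is large carries little energy. Both estimates have a power rate, and this gives the higher integrability. We use neither the Euler--Lagrange equation nor the decay estimates of \cite{MMP,MS}.

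The first comparison is an instance of Widman's hole-filling technique \cite{wid}. The second is in the spirit of the variational regularity proofs based on translations or regularizations of a minimizer, see \cite{sav,CKP}. Higher integrability is a familiar route to stability with respect to exponents, usually by way of Gehring's lemma (see for example \cite{NP}), which is not needed here. Once Lemma~\ref{key} is available, we follow the outline of \cite{BL,lqv} in a shortened form.

In the Appendix we apply the same argument to the first eigenvalue of the $p$-Laplacian on Lipschitz domains.

\section{Preliminaries}

In this section $\Omega$ is a bounded domain of class $C^2$. We write $\|\cdot\|_p$ for the $L^p$ norm, $t_+=\max\{t,0\}$ and $\Omega_\delta=\{x\in\Omega: d(x)<\delta\}$. Functions on $\Omega$ are extended by zero to $\R^n$. By density and Fatou's lemma, (\ref{def}) gives
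\begin{equation}\label{hardy}
H_p\int_\Omega|u/d|^pdx\le\int_\Omega|\nabla u|^pdx,\qquad u\in W^{1,p}_0(\Omega).
\end{equation}
We quote two facts from \cite{MMP,MS} (see also \cite{LP}). Each concerns a single exponent, and the second is the definition of $u_p$.
\begin{itemize}
\item For every $p>1$ we have $0<H_p\le c_p<1$.
\item For $p\in\A$ there is exactly one non-negative $u_p\in W^{1,p}_0(\Omega)$ such that $\int_\Omega(u_p/d)^pdx=1$ and $\int_\Omega|\nabla u_p|^pdx=H_p$.
\end{itemize}
The next two lemmas are standard.

\begin{lem}\label{layer}
For every $\Lambda>1$ there exists $\delta_0>0$ such that
\[
c_p\int_{\Omega_\delta}|u/d|^pdx\le\Lambda\int_{\Omega_\delta}|\nabla u|^pdx
\]
for all $0<\delta\le\delta_0$, $p>1$ and $u\in W^{1,p}_0(\Omega)$.
\end{lem}
{\em Proof.} We may assume that $u\in C^\infty_c(\Omega)$. Let $\nu$ be the inner unit normal. For small $\delta$, the map $(y,t)\mapsto y+t\nu(y)$ is a diffeomorphism of $\partial\Omega\times\,]0,\delta[$ onto $\Omega_\delta$, under which $d=t$, and its Jacobian is $1+O(\delta)$. Apply the one-dimensional Hardy inequality $c_p\int_0^\delta|f/t|^pdt\le\int_0^\delta|f'|^pdt$, valid when $f(0)=0$, to $f(t)=u(y+t\nu(y))$, and integrate in $y$. \hfill$\Box$

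\begin{lem}\label{calc}
Let $r>1$. The function $F(s,f)=\int_\Omega|f|^sdx$ and its derivative
\[
\partial_sF(s,f)=\int_\Omega|f|^s\ln|f|\,dx
\]
are continuous on $]1,r[\,\times L^r(\Omega)$. They are bounded when $s$ stays in a compact subinterval and $f$ in a bounded set. Moreover, $R_s[u]$ and $\partial_sR_s[u]$ are continuous in $(s,u)\in\,]1,r[\,\times(W^{1,r}_0(\Omega)\setminus\{0\})$.
\end{lem}
{\em Proof.} For $s$ in a compact subinterval we have $t^s(1+|\ln t|)\le C(1+t^r)$ for all $t>0$. The assertions on $F$ follow by dominated convergence, since a convergent sequence in $L^r$ has a subsequence which converges a.e.\ and has a majorant in $L^r$. For the last assertion, note that $u\mapsto|\nabla u|$ and $u\mapsto u/d$ are continuous from $W^{1,r}_0(\Omega)$ to $L^r(\Omega)$, because $H_r>0$. \hfill$\Box$

We now come to the main estimate. It does not presuppose any continuity of $H_p$.

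\begin{lem}\label{key}
Let $p_0>1$ and $0<\kappa<1$. There exist $q>p_0$ and $C>0$ with the following property. If $p$ is sufficiently close to $p_0$ and $H_p\le\kappa c_p$, then $u_p\in W^{1,q}_0(\Omega)$,
\begin{equation}\label{bound}
\|\nabla u_p\|_q+\|u_p/d\|_q\le C,
\end{equation}
and
\begin{equation}\label{switch}
\Big|\int_\Omega|\nabla u_p|^{p_0}dx-H_p\Big|+\Big|\int_\Omega(u_p/d)^{p_0}dx-1\Big|\le C|p-p_0|.
\end{equation}
\end{lem}
{\em Proof.} Fix $1<a<p_0<b$. Let $p\in[a,b]$ satisfy $H_p\le\kappa c_p$, and write $u=u_p$ and $g=|\nabla u|$. All constants below depend only on $\Omega$, $p_0$, $a$, $b$ and $\kappa$.

{\em Step 1: cutting off.} For $\delta>0$ set
\[
E=\int_{\Omega_\delta}g^pdx,\quad M=\int_{\Omega_\delta}(u/d)^pdx,\quad m(\delta)=E+M,\quad S=m(2\delta)-m(\delta),
\]
and let $w=u\min\{1,(d/\delta-1)_+\}$. Then $w=0$ in $\Omega_\delta$, $w=u$ outside $\Omega_{2\delta}$, and $|\nabla w|\le g+2u/d$. Hence (\ref{hardy}), applied to $w$, gives
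\[
H_p(1-M-S)\le H_p-E+CS,\qquad\mbox{so that}\qquad E\le H_pM+CS.
\]
Take $\delta_0$ from Lemma~\ref{layer} with $\Lambda=\kappa^{-1/2}$. For $\delta\le\delta_0$ we have $H_pM\le\kappa c_pM\le\kappa^{1/2}E$. Thus $E\le CS$, and also $M\le CE$. Therefore $m(\delta)\le C_1(m(2\delta)-m(\delta))$, that is,
\begin{equation}\label{hole}
m(\delta)\le\tau\,m(2\delta)\quad\mbox{for }\delta\le\delta_0,\qquad\tau=\frac{C_1}{C_1+1}<1.
\end{equation}
Since $m\le2$, iteration gives $m(\delta)\le C\delta^\beta$ for all $\delta>0$, where $\beta=\log_2(1/\tau)$. With $\theta=\min\{1,\beta/b\}$ we conclude that
\begin{equation}\label{cut}
\|\nabla(u-w)\|_p+\|(u-w)/d\|_p\le C\,m(2\delta)^{1/p}\le C\delta^\theta,\qquad 0<\delta\le1/2.
\end{equation}

{\em Step 2: averaging.} Let $0<\delta\le1/2$. Let $\varphi$ be the characteristic function of the ball $\{|x|<\delta^2\}$ divided by its volume, and let $z=\varphi*w$. Both $w$ and $z$ vanish outside $\{x\in\Omega:d(x)\ge\delta/2\}$. Hence $z\in W^{1,p}_0(\Omega)$ and
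\[
\|(z-w)/d\|_p\le\frac2\delta\|z-w\|_p\le2\delta\|\nabla w\|_p\le C\delta.
\]
Together with (\ref{cut}) this gives $\|z/d\|_p\ge1-C\delta^\theta$. Applying (\ref{hardy}) to $z$ we obtain
\begin{equation}\label{lower}
\|g\|_p=H_p^{1/p}\le\|\nabla z\|_p+C\delta^\theta.
\end{equation}
On the other hand, for any $T>0$,
\[
|\nabla z|\le\varphi*\min\{g,T\}+\varphi*(g-T)_++\varphi*|\nabla(u-w)|.
\]
By Young's convolution inequality and (\ref{cut}),
\begin{equation}\label{upper}
\|\nabla z\|_p\le\|\min\{g,T\}\|_p+\|\varphi\|_p\,\|(g-T)_+\|_1+C\delta^\theta.
\end{equation}
Here $\|\varphi\|_p\le C\delta^{-2n}$ and $\|(g-T)_+\|_1\le T^{1-p}\|g\|_p^p\le T^{1-p}$. We choose $T=\delta^{-N}$ with $N=(2n+1)/(a-1)$, so that the middle term in (\ref{upper}) is at most $C\delta$. Put $\sigma=\theta/(2N)$. Since $\|g\|_p\le1$, inequalities (\ref{lower}) and (\ref{upper}) yield
\begin{equation}\label{tail}
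\int_\Omega(g^p-T^p)_+dx=\|g\|_p^p-\|\min\{g,T\}\|_p^p\le C\delta^\theta=CT^{-2\sigma}
\end{equation}
for all $T\ge2^N$. For smaller $T$ the left-hand side is at most $1$. Multiplying by $T^{\sigma-1}$ and integrating in $T$, we find
\begin{equation}\label{higher}
\frac{p}{\sigma(p+\sigma)}\int_\Omega g^{p+\sigma}dx=\int_0^\infty T^{\sigma-1}\int_\Omega(g^p-T^p)_+\,dx\,dT\le C.
\end{equation}

{\em Step 3: conclusion.} Let $q=p_0+\sigma/2$, and assume also that $|p-p_0|\le\sigma/4$. Then $\|\nabla u\|_q\le C$ by (\ref{higher}). The zero extension of $u$ has compact support and its gradient is in $L^q$, so it belongs to $W^{1,q}(\R^n)$. As $\partial\Omega$ is Lipschitz, this means that $u\in W^{1,q}_0(\Omega)$, see \cite[Theorem 5.29]{AF}. Now (\ref{bound}) follows from $H_q>0$. Finally, by Lemma~\ref{calc} the derivatives of $F(s,g)$ and $F(s,u/d)$ are uniformly bounded for $s$ between $p$ and $p_0$. This gives (\ref{switch}). \hfill$\Box$

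\section{Monotonicity and continuity in $p$}

The first theorem is not used in the sequel. We include it for completeness, with the argument of \cite{BL}.

\begin{thm}\label{mono}
For any domain $\Omega\ne\R^n$ and $1<p<s$ we have
\[
p(1+H_p^{1/p})\le s(1+H_s^{1/s}).
\]
\end{thm}
{\em Proof.} Let $\psi\in C^\infty_c(\Omega)$ be such that $f=|\psi|/d$ satisfies $\|f\|_s=1$. The function $u=d\cdot f^{s/p}$ is Lipschitz with compact support, $\|u/d\|_p=1$, and
\[
p|\nabla u|\le sf^{s/p-1}|\nabla\psi|+(s-p)f^{s/p}.
\]
The inequalities of Minkowski and H\"older give $pH_p^{1/p}\le s\|\nabla\psi\|_s+s-p$. It remains to minimize over $\psi$. \hfill$\Box$

\begin{thm}\label{cont}
If $\Omega$ is a bounded domain of class $C^2$, then $H_p$ is a continuous function of $p\in\,]1,\infty[$. In particular, $\A$ is open.
\end{thm}
{\em Proof.} By (\ref{def}), $H_p$ is an infimum of continuous functions of $p$, so it is upper semicontinuous. Suppose that $p_k\to p_0$ and $H_{p_k}\to L<H_{p_0}$. Then $L<c_{p_0}$, so there exists $\kappa<1$ such that $H_{p_k}\le\kappa c_{p_k}$ for large $k$. Lemma~\ref{key} gives $H_{p_0}\le R_{p_0}[u_{p_k}]\to L$, a contradiction. \hfill$\Box$

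\section{Differentiability in $p$}

We first show that the minimizers converge in a fixed Sobolev space.

\begin{thm}\label{conv}
Let $\Omega$ be a bounded domain of class $C^2$ and let $p_0\in\A$. There exists $r>p_0$ such that $u_p\in W^{1,r}_0(\Omega)$ for all $p$ near $p_0$, and $u_p\to u_{p_0}$ in $W^{1,r}_0(\Omega)$ as $p\to p_0$. In particular,
\[
\lim_{p\to p_0}\|u_p-u_{p_0}\|_{W^{1,\max\{p,p_0\}}(\Omega)}=0.
\]
\end{thm}
{\em Proof.} By Theorem~\ref{cont} there exists $\kappa<1$ such that $H_p\le\kappa c_p$ for all $p$ near $p_0$. Take $q$ from Lemma~\ref{key} and fix $r\in\,]p_0,q[$.

By (\ref{bound}) and Rellich's theorem, any sequence $p_k\to p_0$ has a subsequence along which $u_{p_k}$ converges to some $u\ge0$, weakly in $W^{1,q}_0(\Omega)$ and a.e. The functions $u_{p_k}/d$ are bounded in $L^q$ and converge a.e., so they converge in $L^{p_0}$. Thus (\ref{switch}) gives $\int_\Omega(u/d)^{p_0}dx=1$ and
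\[
H_{p_0}\le\int_\Omega|\nabla u|^{p_0}dx\le\lim_{k\to\infty}\int_\Omega|\nabla u_{p_k}|^{p_0}dx=H_{p_0}.
\]
Hence $u=u_{p_0}$ by uniqueness. Moreover, the gradients converge weakly in the uniformly convex space $L^{p_0}$ and their norms converge to the norm of the limit, so they converge strongly. Being bounded in $L^q$, they also converge in $L^r$. Since the sequence was arbitrary, $u_p\to u_{p_0}$ in $W^{1,r}_0(\Omega)$. The last assertion follows from H\"older's inequality. \hfill$\Box$

\begin{thm}\label{diff}
If $\Omega$ is a bounded domain of class $C^2$, then $H_p$ is continuously differentiable on $\A$, and for $p\in\A$
\begin{equation}\label{formula}
H_p'=\int_\Omega|\nabla u_p|^p\ln|\nabla u_p|\,dx-H_p\int_\Omega\Big(\frac{u_p}{d}\Big)^p\ln\frac{u_p}{d}\,dx.
\end{equation}
\end{thm}
{\em Proof.} Let $p_0\in\A$, take $r$ from Theorem~\ref{conv}, and put $G(s,u)=\partial_sR_s[u]$. For $p$ near $p_0$, both $u_p$ and $u_{p_0}$ are admissible for both exponents. Therefore
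\[
R_p[u_p]-R_{p_0}[u_p]\le H_p-H_{p_0}\le R_p[u_{p_0}]-R_{p_0}[u_{p_0}].
\]
By Lemma~\ref{calc}, $G$ is continuous on $]1,r[\,\times(W^{1,r}_0(\Omega)\setminus\{0\})$. The mean value theorem and Theorem~\ref{conv} then show that each of the two outer expressions equals $(p-p_0)\big(G(p_0,u_{p_0})+o(1)\big)$. Hence $H'_{p_0}=G(p_0,u_{p_0})$, which is (\ref{formula}) by the quotient rule. As $p_0\in\A$ was arbitrary, we also have $H_p'=G(p,u_p)\to G(p_0,u_{p_0})$ when $p\to p_0$, so the derivative is continuous. \hfill$\Box$

\noindent{\bf Remarks.} (1) In the arXiv version of \cite[Theorem 8]{BL} the last logarithm in (\ref{formula}) appears as $\ln(u_p/d^p)$. This is a misprint: the proof given there leads to (\ref{formula}).

\noindent(2) Lemma~\ref{key} does not recover the pointwise bounds of \cite[Lemma 1]{BL} or the range of exponents $q$ obtained there. For the theorems, any $q>p_0$ is enough.

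\section{Appendix}

Let $\lambda_p$ be the minimum of $\int_\Omega|\nabla v|^pdx$ over all $v\in W^{1,p}_0(\Omega)$ with $\|v\|_p=1$. On a bounded domain there is exactly one non-negative minimizer $v_p$, see \cite{lqvs}. The following result is stated in \cite[Theorem 9]{BL} for domains of class $C^{1,\beta}$; the case of rectangles is treated in \cite[Lemma 2.4]{bob}.

\begin{thm}
If $\Omega$ is a bounded Lipschitz domain, then $\lambda_p$ is continuously differentiable on $]1,\infty[$ and
\[
\lambda_p'=\int_\Omega|\nabla v_p|^p\ln|\nabla v_p|\,dx-\lambda_p\int_\Omega v_p^p\ln v_p\,dx.
\]
\end{thm}
{\em Proof.} We repeat the proof of Lemma~\ref{key} with $u=v_p$, keeping the definitions of $g,E,M,m,S,w$ and $z$. On $[a,b]$ the eigenvalue $\lambda_p$ is bounded above. Also, $H_p$ is bounded away from zero there, by the usual proof of Hardy's inequality in Lipschitz charts. Hence $\|g\|_p$ and $m$ are uniformly bounded.

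Let $\delta\le1/2$. The inequality $\lambda_p\|w\|_p^p\le\|\nabla w\|_p^p$ gives
\[
E\le\lambda_p\int_{\Omega_{2\delta}}u^pdx+CS\le C\delta\,m(2\delta)+CS,
\]
while (\ref{hardy}), applied to $u-w$, gives $M\le C(E+S)$. Thus
\[
m(\delta)\le C_1(m(2\delta)-m(\delta))+C_1\delta\,m(2\delta).
\]
For small $\delta$ this is (\ref{hole}) with $\tau=(C_1+1/2)/(C_1+1)$, and (\ref{cut}) follows. In Step 2 we have $\|z-u\|_p\le C\|(z-u)/d\|_p\le C\delta^\theta$, so the inequality $\lambda_p\|z\|_p^p\le\|\nabla z\|_p^p$ gives $\|g\|_p\le\|\nabla z\|_p+C\delta^\theta$. The rest of Steps 2 and 3 is unchanged, apart from the constants.

Consequently (\ref{bound}) and (\ref{switch}) hold for all $p$ near any $p_0>1$, with $\lambda_p$, $v_p$, $v_p$ in place of $H_p$, $u_p$, $u_p/d$. The proofs of Theorems~\ref{cont}, \ref{conv} and \ref{diff} now apply with the same replacements and with no condition involving $c_p$. \hfill$\Box$

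\end{document}
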